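\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}

\title{Normal bundles of Prym-canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\begin{center}
\textbf{Abstract}
\end{center}
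We prove that the general Prym-canonical curve of genus $g\geq 5$ has
stable normal bundle. The same holds for the general curve embedded by
$K_C\otimes\eta$, where $\eta$ is a line bundle of any given order
$\ell\geq 2$. There are no exceptional genera or levels.

\vspace{0.5cm}
\noindent
\textsc{Mathematics Subject Classification (2020)}: 14H60, 14H10, 14H40.
\end{small}

\subsection*{Introduction}

Let $C$ be a smooth curve of genus $g$ and let $\eta$ be a line bundle of
order $\ell\geq 2$ on $C$. Such pairs are called level $\ell$ curves (see
\cite{CEFS}), and their moduli space $R_{g,\ell}$ is irreducible by
\cite{DM}. The series $|K_C\otimes\eta|$ maps $C$ to $\P^{g-2}$; for
$\ell=2$ this is the Prym-canonical map. It is never an embedding for
$2\leq g\leq 4$, while for $g\geq 5$ it embeds the general pair. The normal
bundle $N_C$ then has rank $g-3$ and degree $2g(g-1)$.

For canonical curves, Aprodu, Farkas and Ortega conjectured that the normal
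bundle is stable when the curve is general of genus at least $7$
(\cite{AFO}, Conjecture~0.4). They proved this in genus $7$, and Bruns
\cite{Bruns} did so in genus $8$. Coskun, Larson and Vogt \cite{CLVcan}
obtained semistability for all $g\geq 7$. They also conjectured that the
general Brill--Noether curve of degree $d$ and genus $g\geq 2$ in $\P^r$
has stable normal bundle for all but finitely many triples $(d,g,r)$
(\cite{CLVspace}, Conjecture~1.1).

Here we solve the corresponding problem for level curves: \emph{for every
$g\geq 5$ and every $\ell\geq 2$, the normal bundle of the general curve of
$R_{g,\ell}$, embedded by $|K_C\otimes\eta|$, is stable}
(Theorem~\ref{main}). This gives stability for all the triples
$(2g-2,g,g-2)$ with $g\geq 5$ in the second conjecture. It is stronger than
that case of the conjecture, since level $\ell$ curves have codimension $g$
among the curves with these invariants.

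In Section~\ref{limit} we specialize to a rational normal curve with $g$
secant lines, which is a limit of level $\ell$ curves for every $\ell$.
This reduces the problem to an inequality for the subbundles of a vector
bundle on $\P^1$. The twisted sections of that bundle are curves in
$\P^1\times\P^1$ through $2g$ points placed symmetrically with respect to
the diagonal.

These points are not general. In Section~\ref{interp} we show that
interpolation at them is nevertheless controlled by two linear systems of
plane curves with general base points.

Finally, in Section~\ref{stab} we permute the $2g$ points to see that a
subbundle of maximal slope behaves in the same way at all of them.
Interpolation then leaves a single possible rank, which we treat with
B\'ezout's theorem. In genus $5$ and $9$ we also need the gluing along the
secant lines.

Stability or semistability of normal bundles has also been studied in
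$\P^3$ and $\P^4$ (\cite{CLVspace}, \cite{CJL}), when the genus or the
degree is large compared with $r$ (\cite{CS}), and for complete embeddings
of large degree (\cite{Liu}, \cite{Asy}); for instance, Liu proves
semistability of the general complete embedding when $r\geq 3g+1$. We refer
to \cite{CLVsurvey} for a survey. For Prym-canonical curves we know of no
earlier proof, even of semistability, in infinitely many genera.

The ground field is $\C$. A subbundle is always saturated, and $t_+$ stands
for $\max(t,0)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Level curves and secant lines}\label{limit}

\noindent{\bf \ref{limit}.1. The limit curve.}
Fix $g\geq 5$ and set
\[
m:=g-3 .
\]
Let $P_k$ be the space of polynomials of degree at most $k$ in a variable
$z$. We identify $P_{m+1}$ with the space of linear forms on
$\P^{m+1}=\P^{g-2}$. The evaluation functionals $v(x)\colon h\mapsto h(x)$
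then describe a rational normal curve $R\simeq\P^1$.

Choose distinct numbers $x_1,y_1,\dotsc,x_g,y_g\in\C$, let $E_i$ be the
line joining $v(x_i)$ and $v(y_i)$, and put
\[
X:=R\cup E_1\cup\dotsb\cup E_g .
\]
Every subscheme of length $4$ of $R$ spans a $\P^3$. Hence the $E_i$ are
disjoint, and $X$ is a nodal curve of genus $g$ and degree $2g-2$ whose
nodes are the points $v(x_i)$, $v(y_i)$.

Let $\Delta=\Spec\C[[t]]$. By a \emph{smoothing} of $X$ we mean a flat
family $\cX\subset\P^{g-2}\times\Delta$ with special fiber $X$ and smooth
generic fiber. The next lemma is an instance of the theory of limit roots
\cite{CCC}. For $\ell=2$, the curve $X$ with the line bundle
$\cO_X(1)\otimes\omega_X^{-1}$ is a Prym curve in the sense of \cite{BCF},
and its deformations are described in \S1.2 of that paper.

\begin{Lemma}\label{smoothing}
For every $\ell\geq 2$ there is a smoothing of $X$ whose geometric generic
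fiber $C$ is embedded by $|K_C\otimes\eta|$, with $\eta$ of order exactly
$\ell$.
\end{Lemma}

\begin{proof}
Form a nodal curve $Y$ from $R$ by joining $x_i$ to $y_i$ with a chain of
smooth rational curves $F_{i,1},\dotsc,F_{i,\ell-1}$, for each $i$. Let
$\cY\to\Delta$ be a family with special fiber $Y$, smooth generic fiber and
regular total space. The divisor $D=\sum_{i,j}(\ell-j)F_{i,j}$ satisfies
\[
D\cdot R=g\ell,\qquad D\cdot F_{i,1}=-\ell,\qquad
D\cdot F_{i,j}=0\quad (j\geq 2).
\]
Since $\Pic^0Y$ is divisible, $\cO(-D)|_Y$ has an $\ell$-th root.
Multiplication by $\ell$ is \'etale on the relative Picard scheme, so this
root extends to $\eta\in\Pic\cY$ with $\eta^{\otimes\ell}\simeq\cO(-D)$.

Suppose that $\eta^{\otimes k}$ is trivial on the generic fiber. Then
$\eta^{\otimes k}\simeq\cO(-D')$ with $D'$ supported on $Y$, and
$\ell D'-kD$ is a multiple of $Y$. Comparing the coefficients of $R$ and
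$F_{1,\ell-1}$, we see that $\ell$ divides $k$.

The line bundle $L=\omega_{\cY/\Delta}\otimes\eta$ has degree $g-2$ on $R$,
degree $1$ on each $F_{i,1}$ and degree $0$ on the other components. Every
section of $L|_R$ extends uniquely to $Y$. Thus $h^0(L|_Y)=g-1$ and
$h^1(L|_Y)=0$, and $L$ defines a morphism $\cY\to\P^{g-2}\times\Delta$. It
factors through the contraction $\cX$ of the curves $F_{i,j}$ with
$j\geq 2$. The induced morphism embeds the special fiber of $\cX$ as $X$,
so it is a closed embedding.
\end{proof}

\bigskip
\noindent{\bf \ref{limit}.2. The conormal bundle.}
The sheaf $\cN:=N_X^\vee(1)$ is locally free of rank $m$. We use the
following standard description (see \cite{HH}). If $Z$ is a component of
$X$, then $N_X^\vee|_Z$ is the subsheaf of $N_Z^\vee$ of sections which, at
each node on $Z$, annihilate the tangent line to the other branch.

The fiber of $N_R^\vee(1)$ at $x$ is the space $(z-x)^2P_{m-1}$ of linear
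forms vanishing on the tangent line. Dividing by $(z-x)^2$ gives
$N_R^\vee(1)\simeq P_{m-1}\otimes\cO_{\P^1}(-2)$. We write local sections
of $P_{m-1}\otimes\cO_{\P^1}$ as functions $f(x,z)$, and we set
\[
p_i=(x_i,y_i),\qquad p_i'=(y_i,x_i),\qquad
\Sigma=\{p_1,p_1',\dotsc,p_g,p_g'\}.
\]
Let
\[
\cA\subset P_{m-1}\otimes\cO_{\P^1}
\]
be the subsheaf of sections vanishing on $\Sigma$. It has rank $m$ and
degree $-2g$, and by the description above $\cN|_R\simeq\cA(-2)$.

For $p\in\Sigma$ we denote by $\cA|_p$ the fiber of $\cA$ at the first
coordinate of $p$, and likewise for subbundles. The partial derivatives
give well defined linear maps $\delta_p\colon\cA|_p\to\C^2$, namely
\[
\delta_{p_i}(f)=\bigl(f_z(p_i),f_x(p_i)\bigr),\qquad
\delta_{p_i'}(f)=\bigl(f_x(p_i'),f_z(p_i')\bigr).
\]
They are surjective because $m\geq 2$. Finally let
\[
T_i=(z-x_i)^2(z-y_i)^2P_{m-3},
\]
a space of linear forms of dimension $m-2$.

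\begin{Lemma}\label{lines}
There is an exact sequence
\[
0\longrightarrow T_i\otimes\cO_{E_i}\longrightarrow\cN|_{E_i}
\longrightarrow\C^2\otimes\cO_{E_i}(-1)\longrightarrow 0 .
\]
At the two nodes, the last map is a nonzero multiple of $\delta_{p_i}$ and
of $\delta_{p_i'}$ respectively. The resulting identifications of
$\ker\delta_{p_i}$ and $\ker\delta_{p_i'}$ with $T_i$ send $f$ to
$(z-x_i)^2f(x_i,z)$ and to $(z-y_i)^2f(y_i,z)$.
\end{Lemma}

\begin{proof}
Write the points of $E_i$ as $\lambda v(x_i)+\mu v(y_i)$. The linear forms
vanishing on $E_i$ are spanned by $T_i$ and by
\[
h=(z-x_i)^2(z-y_i),\qquad h'=(z-x_i)(z-y_i)^2 .
\]
The conditions at the nodes say that the coefficient of $h'$ vanishes at
$\mu=0$ and that the coefficient of $h$ vanishes at $\lambda=0$. Hence
\[
\cN(1)|_{E_i}=\bigl(T_i\otimes\cO(1)\bigr)\oplus\cO\cdot\lambda h
\oplus\cO\cdot\mu h',
\]
which gives the sequence.

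Let $f(x,z)$ be a symmetric polynomial of degree at most $m-1$ in each
variable, with $f(p_i)=0$. Then $(x-z)^2f(x,z)$ is the polar form of a
quadric containing $R\cup E_i$. The differential of this quadric is a
section of $\cN(1)$ near $E_i$. Up to a factor $2$, it equals $f$ on $R$,
and on $E_i$ it equals
\[
\lambda(z-x_i)^2f(x_i,z)+\mu(z-y_i)^2f(y_i,z)
\equiv f_z(p_i)\,\lambda h+f_x(p_i)\,\mu h'
\pmod{T_i\otimes\cO(1)}.
\]
So its image in $\C^2$ is the constant $\delta_{p_i}(f)=\delta_{p_i'}(f)$.
These polynomials span $\cA|_{p_i}$. Indeed, $f(x_i,z)$ can be any element
of $P_{m-1}$ vanishing at $y_i$, and $(x-x_i)(z-x_i)$ spans the kernel of
$\cA|_{p_i}\to P_{m-1}$. By symmetry they also span $\cA|_{p_i'}$, and the
second assertion follows. For the last one, compute the natural map
$\cN\to P_{m+1}\otimes\cO_X$ on the two branches at a node.
\end{proof}

\bigskip
\noindent{\bf \ref{limit}.3. Limits of subbundles.}
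We now bound the degrees of the subbundles on a smoothing in terms of $\cA$
alone. The correction terms at the nodes are those of the adjusted slope of
\cite{CLVspace}, \S2.

\begin{Definition}
Let $G\subseteq\cA$ be a subbundle. We set
\[
\rho_p(G):=\dim\delta_p(G|_p),\qquad
w(G):=-\deg G+\frac12\sum_{p\in\Sigma}\rho_p(G).
\]
We say that $G$ is \emph{matching} if, for every $i$, the restrictions of
$\delta_{p_i}$ to $G|_{p_i}$ and of $\delta_{p_i'}$ to $G|_{p_i'}$ have the
same image in $\C^2$ and the same kernel in $T_i$.
\end{Definition}

\noindent Notice that $w(\cA)=4g$.

\begin{Proposition}\label{specialization}
Suppose that the normal bundle of the geometric generic fiber of some
smoothing of $X$ is not stable. Then there is a subbundle $G\subset\cA$ of
rank $s$, with $0<s<m$, such that
\[
w(G)\leq\frac{4gs}{m},
\]
and such that $G$ is matching if equality holds.
\end{Proposition}

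\begin{proof}
On the generic fiber $C$, the bundle $N_C^\vee(1)$ has degree
$-6(g-1)=-2m-4g$. After a finite base change, it has a subbundle of rank
$s$, with $0<s<m$, and of degree at least $-2s-4gs/m$. The limit of this
subbundle in the relative Quot scheme is a subsheaf $\mathcal{G}\subset\cN$
with the same Euler characteristic. By flatness, $\mathcal{G}$ has rank $s$
on every component of $X$.

Let $G(-2)\subset\cN|_R$ and $G_i\subset\cN|_{E_i}$ be the subbundles which
agree generically with $\mathcal{G}$. At the node corresponding to
$p\in\Sigma$, the fibers of the two relevant subbundles span a space $U_p$
of dimension $s+c_p$, with $c_p\geq 0$. The sheaf $\mathcal{G}$ has finite
colength in the kernel of the surjection
$G(-2)\oplus\bigoplus_iG_i\to\bigoplus_pU_p$. Taking Euler characteristics,
we find
\[
-\deg G-\sum_i\deg G_i+\sum_pc_p\leq\frac{4gs}{m}.
\]
Let $k_i$ be the generic rank of $G_i\to\C^2\otimes\cO(-1)$. By
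Lemma~\ref{lines} we have $\deg G_i\leq-k_i$, and $\rho_p(G)\leq k_i+c_p$
for $p=p_i,p_i'$. Therefore
\[
w(G)+\frac12\sum_pc_p+\sum_i(-\deg G_i-k_i)\leq\frac{4gs}{m},
\]
and the inequality follows.

If $w(G)=4gs/m$, then $c_p=0$ for all $p$ and $\deg G_i=-k_i$ for all $i$.
The latter condition forces the kernel and the image of
$G_i\to\C^2\otimes\cO(-1)$ to have the form $T'\otimes\cO$ and
$U\otimes\cO(-1)$, for fixed subspaces $T'\subseteq T_i$ and
$U\subseteq\C^2$. Since $G$ and $G_i$ have the same fibers at the nodes,
$G$ is matching.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Interpolation at symmetric points}\label{interp}

In this section $g\geq 6$, and $x_1,y_1,\dotsc,x_g,y_g$ are algebraically
independent over $\Q$. Let $V(a,b)$ be the space of polynomials of degree
less than $a$ in $x$ and less than $b$ in $z$. Its nonzero elements define
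curves of bidegree $(a-1,b-1)$ in $\P^1\times\P^1$, possibly reducible or
non reduced.

We need the following theorem of Ciliberto and Miranda (\cite{CM},
\S\S7--8). Consider the plane curves of degree $d$ with a given point of
multiplicity at least $m_0$, where $0\leq m_0<d$. Then $n$ general double
points impose conditions of maximal rank on this system, unless
\begin{equation}\label{special}
(d,m_0,n)=(4,0,5)\quad\text{or}\quad(d,m_0,n)=(2e,2e-2,2e),\ e\geq 1.
\end{equation}

Given $a,b\geq 2$, put
\[
k=\min(a,b),\qquad h_1=\Bigl\lfloor\frac{a+b}{2}\Bigr\rfloor,\qquad
h_2=a+b-1-h_1,\qquad N_\nu=kh_\nu-\binom{k}{2}.
\]
Thus $N_1=N_2=ab/2$ if $a+b$ is odd, while $N_1=(ab+k)/2$ and
$N_2=(ab-k)/2$ if $a+b$ is even.

\begin{Proposition}\label{split}
Let $0\leq j_1,j_2\leq g$. Assume either that $j_1=j_2=0$, or that $a\neq b$
and neither triple $(h_\nu-1,h_\nu-k,j_\nu)$ occurs in \eqref{special}.
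Consider the elements of $V(a,b)$ which vanish on $\Sigma$ and are singular
at $p_1,\dotsc,p_{j_1}$ and at $p_1',\dotsc,p_{j_2}'$. They form a space of
dimension at most
\[
(N_1-g-2j_1)_++(N_2-g-2j_2)_+ .
\]
\end{Proposition}

\begin{proof}
We use a degeneration by a torus action, as in \cite{Dum} and \cite{Dra}.
After exchanging $x$ with $z$ and each $x_i$ with $y_i$ if necessary, we
have $k=a$. Set $c=h_2-a$, and divide the monomials $x^uz^v$ of $V(a,b)$
into the two sets
\[
S_1=\{v>u+c\},\qquad S_2=\{v\leq u+c\}.
\]
Consider the matrix of our conditions. Its columns are indexed by the
monomials. Its rows are the values of $f$ at the points of $\Sigma$ and the
values of $xf_x$ and $zf_z$ at the assigned singular points. By algebraic
independence, its rank is at least the rank obtained for any other values
of the $x_i,y_i$.

Replace each $x_i$ by $t^2x_i$. Multiply the rows attached to
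$p_1,\dotsc,p_g$ by $t^{2c+1}$, and divide the column of $x^uz^v$ by
$t^{\min(2u+2c+1,\,2v)}$. As $t\to 0$ the matrix tends to a block diagonal
one. The first block imposes the conditions at the points $(x_i,y_i)$ on
the span of $S_1$. The second imposes those at the points $(y_i,x_i)$ on
the span of $S_2$. Each block, taken by itself, involves $g$ general points
of the plane.

After inverting one variable and multiplying by a monomial, $S_\nu$ becomes
\[
\{x^uz^v\ :\ 0\leq u<k,\ \ 0\leq v<h_\nu-u\}.
\]
This set has $N_\nu$ elements. If $a\neq b$, then $h_\nu\geq k$, and it
spans the system of plane curves of degree $h_\nu-1$ with a point of
multiplicity $h_\nu-k$. So in all the cases allowed, the $j_\nu$ double
points impose conditions of maximal rank. The same is then true after
adding $g-j_\nu$ general simple points. Hence the kernel of the $\nu$-th
block has dimension $(N_\nu-g-2j_\nu)_+$, and we conclude by
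semicontinuity.
\end{proof}

\begin{Corollary}\label{simple}
Let $\Phi$ be a curve of bidegree $(\alpha,\beta)$ containing $\Sigma$.
\begin{enumerate}[(i)]
\item If $\alpha'\geq\alpha$, $\beta'\geq\beta$ are positive integers with
odd sum, then $(\alpha'+1)(\beta'+1)>2g$.
\item If $\beta\leq m-1$, then $\alpha\geq 2$. If $\alpha=2$, then
$\beta>2m/3$.
\item If $g=9$, there is at most one such curve of bidegree $(3,3)$.
\item If $g=6$, we cannot have both $\alpha\leq 5$ and $\beta\leq 1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Parts (i) and (iii) are Proposition~\ref{split} with $j_1=j_2=0$; in (iii)
we have $N_1=10$ and $N_2=6$. For (ii), recall that $2g=2m+6$. Apply (i)
first with $\alpha'=1$ and $\beta'\in\{m-1,m\}$ even, and then with
$\alpha'=2$ and $\beta'\in\{\beta,\beta+1\}$ odd.

For (iv) it suffices, by symmetry, to exclude the bidegree $(1,5)$.
Specialize to $y_{2r-1}=y_{2r}=c_r$ for $r=1,2,3$, with the $c_r$ and the
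$x_i$ general. A curve of bidegree $(1,5)$ through $\Sigma$ then contains
the three lines $z=c_r$. Let $A(z)+xB(z)$, with $A,B\in P_2$, be the
equation of the residual curve. Each $A+c_rB$ is a multiple of
$(z-x_{2r-1})(z-x_{2r})$, and these three quadratic polynomials are
independent. On the other hand, the $A+c_rB$ satisfy a linear relation with
no zero coefficient. So they all vanish, and $A=B=0$.
\end{proof}

\begin{Corollary}\label{double}
For each row of the table below there is a subset $I\subseteq\Sigma$ with
\[
|I|=j_1+j_2=\frac{am}{2}-g+\varepsilon
\]
such that no nonzero element of $V(a,m)$ vanishes on $\Sigma$ and is
singular on $I$.
\[
\begin{array}{l|c|c|c|c}
m&a&N_1,\ N_2&j_1,\ j_2&\varepsilon\\ \hline
\text{odd}&4&2m&(m-3)/2&0\\
\text{even}&3&3m/2&\lceil(m-6)_+/4\rceil&0\text{ or }1\\ \hline
3&10&15&5&1\\
4&9&18&6&1\\
6&7&21&6&0\\
5,\ 7,\ 9&8&4m&3(m-1)/2&0\\
\text{even},\ \geq 8&6&3m+3,\ 3m-3&m,\ m-3&0\\
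\text{odd},\ \geq 11&6&3m&m-1&1
\end{array}
\]
(A single entry in the third or fourth column is the common value of the
two numbers.) Moreover $a<4g/m$ in the first two rows, and $a>4g/m$ in the
others.
\end{Corollary}

\begin{proof}
In every row $a\neq m$, $j_\nu\leq g$ and $N_\nu\leq g+2j_\nu$. The
exceptions \eqref{special} require $k=5$ and $h_\nu=5$, or else $k=3$ and
$j_\nu=h_\nu-1$ even. We have $k=5$ only for $(m,a)=(5,8)$, where
$h_\nu=6$. We have $k=3$ in three cases: for $(m,a)=(3,4)$, where
$j_\nu=0$; for $(m,a)=(3,10)$, where $j_\nu=5$; and in the second row,
where $j_\nu<m/2=h_\nu-1$. So Proposition~\ref{split} applies. The last
assertion follows from $4g/m=4+12/m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability of the normal bundle}\label{stab}

We can now prove the result announced in the Introduction.

\begin{Theorem}\label{main}
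Let $g\geq 5$ and $\ell\geq 2$, and let $(C,\eta)$ be a general point of
$R_{g,\ell}$. Then $|K_C\otimes\eta|$ embeds $C$ in $\P^{g-2}$ with stable
normal bundle.
\end{Theorem}

Most of the work lies in finding the subbundles of $\cA$ allowed by
Proposition~\ref{specialization}. Until the end of the proof of
Proposition~\ref{classification}, we keep the assumptions of
Section~\ref{interp}; in particular $m\geq 3$.

Call a nonzero subbundle $G\subseteq\cA$ \emph{extremal} if it minimizes
$w(G)/\rk G$. Let $\cM$ be the set of extremal subbundles different from
$\cA$. For $G\in\cM$ we write $s=\rk G$ and $d=-\deg G$, so that
\begin{equation}\label{bad}
0<s<m,\qquad d+\frac12\sum_p\rho_p(G)\leq\frac{4gs}{m}.
\end{equation}
Conversely, if some subbundle satisfies \eqref{bad}, then $\cM$ is not
empty.

The flags $\cA|_p\supset\ker\delta_p$, with weights $0$ and $1/2$, make
$\cA$ a parabolic bundle. The parabolic slope of a subbundle $G$ is
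$g-w(G)/\rk G$, so the extremal subbundles are those of maximal parabolic
slope. We recall two standard facts (\cite{MS}; \cite{Ses}, Part~3).
\begin{enumerate}[$\bullet$]
\item Semistable parabolic bundles of a given slope form an abelian
category. Its objects have finite length, and its simple objects have only
scalar endomorphisms.
\item There is a largest extremal subbundle $\cA'$. It is semistable, and
the extremal subbundles are its nonzero subobjects in this category.
\end{enumerate}
The number $\rho_p$ is the multiplicity of the weight $0$ at $p$. So it is
defined for subquotients of $\cA'$, and it is additive in exact sequences.

Let $W=(\mathbb{Z}/2)^g\rtimes\mathfrak{S}_g$ be the group of permutations
of $\Sigma$ preserving the partition into the pairs $\{p_i,p_i'\}$. By
algebraic independence, every element of $W$ is induced by a field
automorphism of $\C$. Acting on coefficients, such an automorphism
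preserves $\cA$ with its parabolic structure, as well as ranks and degrees.
Hence it preserves $\cA'$ and permutes $\cM$. We shall use the following
remark twice:
\begin{equation}\label{orbit}
\text{\emph{the $W$-orbit of a non constant function on $\Sigma$ has at
least $g$ elements.}}
\end{equation}
Indeed, if the unordered pair of values at $p_i,p_i'$ depends on $i$, then
$\mathfrak{S}_g$ produces at least $g$ functions. Otherwise the two values
differ for every $i$, and $(\mathbb{Z}/2)^g$ produces $2^g$ functions.

\begin{Lemma}\label{constant}
If $G$ is extremal, then $\rho_p(G)$ does not depend on $p$.
\end{Lemma}

\begin{proof}
The object $\cA'$ has at most $m$ Jordan--H\"older factors. Their functions
$p\mapsto\rho_p$ form a $W$-invariant set with at most $m<g$ elements. By
\eqref{orbit} they are all constant, and the lemma follows by additivity.
\end{proof}

\noindent We denote the common value by $\rho\in\{0,1,2\}$; thus
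$w(G)=d+\rho g$.

\begin{Lemma}\label{rank}
If $G\in\cM$, then $\rho=1$, $s=\lceil m/2\rceil$ and $m\neq 5,7,9$.
\end{Lemma}

\begin{proof}
The space $H^0(G(a-1))$ has dimension at least $as-d$, and it consists of
elements of $V(a,m)$ vanishing on $\Sigma$. A singularity at a point of
$\Sigma$ imposes at most $\rho$ conditions on it. So every row of
Corollary~\ref{double} gives
\begin{equation}\label{count}
d\geq as-\rho\Bigl(\frac{am}{2}-g+\varepsilon\Bigr).
\end{equation}
If $\rho=0$, the row with $a>4g/m$ contradicts \eqref{bad}.

Suppose that $\rho=2$. Take $a=4$ if $m$ is odd, $a=3$ if $m\geq 6$ is
even, and $a=5$ if $m=4$. Then $a+m$ is odd and $2g\leq am<4g$.
Proposition~\ref{split} with $j_1=j_2=0$ gives $as-d\leq am-2g$. Hence
\[
w(G)=d+2g\geq 4g-a(m-s)>\frac{4gs}{m},
\]
again contradicting \eqref{bad}.

Therefore $\rho=1$, and \eqref{bad} and \eqref{count} yield
\[
\Bigl(a-\frac{4g}{m}\Bigr)\Bigl(s-\frac m2\Bigr)\leq\varepsilon .
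\]
The first two rows of the table give $s\geq m/2$; for even $m$ we use that
$4g/m-3>1$. For $m=5,6,7,9$ and for even $m\geq 8$, the lower part of the
table has $\varepsilon=0$, so $s\leq m/2$. This excludes $m=5,7,9$. For
$m=3,4$ it gives $2(s-m/2)\leq 1$. For odd $m\geq 11$ we have
$6-4g/m>2/3$, so $s-m/2<3/2$. In every case not excluded,
$s=\lceil m/2\rceil$.
\end{proof}

Let $G\in\cM$, and write $G\simeq\bigoplus_{r=1}^s\cO(-a_r)$ with
$a_1\leq\dotsb\leq a_s$. Put
\[
H_a=H^0(G(a)),\qquad s_a=\#\{r\ :\ a_r\leq a\}.
\]
The nonzero elements of $H_a$ are curves of bidegree $(a,m-1)$ through
$\Sigma$. In particular $a_1\geq 2$, by Corollary~\ref{simple}(ii). Since
$\rho=1$, the differentials of two sections of $G$ at a point of $\Sigma$
are linearly dependent. Hence
\begin{equation}\label{tangent}
\begin{array}{c}
\text{\emph{a curve of $H_a$ and a curve of $H_{a'}$ have intersection}}\\
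\text{\emph{multiplicity at least $2$ at every point of $\Sigma$.}}
\end{array}
\end{equation}
When $H_a\neq 0$, let $\Phi_a$ be its fixed divisor, of bidegree
$(\alpha_a,\beta_a)$. The space $H_a$ generates a subsheaf of rank $s_a$,
all of whose sections are divisible by the equation of $\Phi_a$. So
\begin{equation}\label{fixed}
s_a\leq m-\beta_a .
\end{equation}
Also, $\Phi_{a'}\leq\Phi_a$ for $a'\geq a$. We say that $G$ is
\emph{uniform} if, for $a_1\leq a\leq d$, the divisor $\Phi_a$ either
contains $\Sigma$ or is disjoint from it.

\begin{Lemma}\label{uniform}
If $\cM$ is finite, all its elements are uniform. If $\cM$ is infinite, all
but finitely many are.
\end{Lemma}

\begin{proof}
Let $G,G'$ be distinct elements of $\cM$. Their intersection and their sum
are subobjects of $\cA'$ of rank different from $\lceil m/2\rceil$. By
Lemma~\ref{rank} they are $0$ and $\cA$, so $\cA=\cA'=G\oplus G'$. The same
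lemma shows that $G$ and $G'$ are simple. It follows that either $\cM$ has
at most two elements, or $\cA\simeq G\otimes\C^2$ and $\cM$ is the
projective line of the subbundles $G\otimes\C e$, with $0\neq e\in\C^2$.

Fix $a$ and consider the subsets $\Phi_a\cap\Sigma$ attached to the
elements of $\cM$. In the first case they form a $W$-invariant family with
at most two members. In the second case the condition $p\in\Phi_a$ is
constructible on the projective line. So all but finitely many elements of
$\cM$ give the same subset, which must be $W$-invariant. In both cases we
conclude by applying \eqref{orbit} to the characteristic functions.
\end{proof}

\begin{Proposition}\label{classification}
If $g\neq 9$, then $\cM$ is empty. If $g=9$, then every $G\in\cM$ satisfies
$w(G)=4gs/m$ and is not matching.
\end{Proposition}

\begin{proof}
Suppose that $\cM\neq\emptyset$, and let $G\in\cM$ be uniform. By
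Lemma~\ref{rank}, either $m\geq 8$ and $m\neq 9$, or $m\in\{3,4,6\}$.

\medskip
\noindent\emph{The case $m\geq 8$.}
By \eqref{bad} we have $d\leq m+3$ for even $m$, and $d\leq m+5$ for odd
$m$. In both cases $d\leq 4s-m+3$. Since all $a_r\geq 2$, we also have
$d\geq 3s-s_2$ and $d\geq 4s-s_2-s_3$. Therefore
\begin{equation}\label{many}
s_2\geq\frac{m-7}{2}>0,\qquad s_2+s_3\geq m-3 .
\end{equation}

Assume that $\Phi_2$ is disjoint from $\Sigma$. Then the moving part of
$H_2$ is nonzero, and two general members of it have no common component.
By \eqref{tangent} and B\'ezout's theorem we get $4g\leq 4(m-1)$, which is
false. So $\Phi_2$ contains $\Sigma$, and $\alpha_2=2$ by
Corollary~\ref{simple}(ii).

Assume next that $\Phi_3$ is disjoint from $\Sigma$. A general member $M$
of the moving part of $H_3$ has no component in common with $\Phi_2$. The
moving part of $H_2$ consists of unions of lines $z=\text{const}$, so it
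has no base points. Thus, near any point of $\Sigma$, the curves $\Phi_2$
and $M$ coincide with members of $H_2$ and $H_3$. By \eqref{tangent},
\eqref{fixed} and \eqref{many},
\[
4m+12=4g\leq\Phi_2\cdot M\leq 2(m-1)+3(m-s_2)\leq\frac{7m+17}{2},
\]
which is false as well.

Hence $\Phi_3$ contains $\Sigma$. Since $\Phi_3\leq\Phi_2$,
Corollary~\ref{simple}(ii) gives $\alpha_3=2$ and $\beta_3>2m/3$. Then
$s_2\leq s_3\leq(m-1)/3$ by \eqref{fixed}. As $2(m-1)/3<m-3$, this
contradicts \eqref{many}.

\medskip
\noindent\emph{The cases $m=3,4,6$.}
By \eqref{bad} we have
\[
\begin{array}{c|c|c|c}
m&g&s&d\\ \hline
3&6&2&\leq 10\\
4&7&2&\leq 7\\
6&9&3&\leq 9
\end{array}
\]
For $m=6$ no curve of bidegree $(2,5)$ contains $\Sigma$, by
Corollary~\ref{simple}(i); so $a_1=a_2=a_3=3$ and $d=9$. In the three cases
$(a_1+a_s)(m-1)$ is at most $20$, $21$, $30$ respectively, hence less than
$4g$.

Put $\Phi=\Phi_{a_s}$. Remove $\Phi$ from a member of $H_{a_1}$ and from a
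general member of $H_{a_s}$. The residual curves have no common component,
and their intersection number is less than $4g$. By \eqref{tangent},
$\Phi$ cannot be disjoint from $\Sigma$, so it contains $\Sigma$. Its
bidegree $(\alpha,\beta)$ satisfies $\alpha\leq a_1\leq d/s$ and
$\beta\leq m-s$. For $m=3$ this contradicts Corollary~\ref{simple}(iv). For
$m=4$ it contradicts Corollary~\ref{simple}(i), with
$(\alpha',\beta')=(3,2)$.

So $m=6$ and $g=9$. By Corollary~\ref{simple}(i) and (iii), $\Phi$ is the
unique curve of bidegree $(3,3)$ through $\Sigma$. Writing $\varphi$ for
its equation, we get $H_3=\varphi\cdot P_2$, and this determines $G$. By
Lemma~\ref{uniform} it follows that $\cM=\{G\}$. Moreover
$w(G)=18=4gs/m$.

It remains to see that $G$ is not matching. The symmetric elements of
$V(4,4)$ are the polynomials of degree at most $3$ in $x+z$ and $xz$. So
$\varphi$ is the equation of the plane cubic through the nine general
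points $(x_i+y_i,x_iy_i)$. In particular it is general among the symmetric
elements vanishing at $p_1$. Hence $\varphi(x_1,z)$ and $\varphi(y_1,z)$
form a general pair of cubic polynomials vanishing at $y_1$ and at $x_1$
respectively. By Lemma~\ref{lines}, the two kernels to be compared in $T_1$
are
\[
(z-x_1)^2(z-y_1)\,\varphi(x_1,z)\,P_1\qquad\text{and}\qquad
(z-y_1)^2(z-x_1)\,\varphi(y_1,z)\,P_1 .
\]
They have different sets of common zeros, so they are different.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Very ampleness and stability are open conditions, and $R_{g,\ell}$ is
irreducible. So by Lemma~\ref{smoothing} it is enough to choose the
$x_i,y_i$ in such a way that no subbundle as in
Proposition~\ref{specialization} exists.

Let $g\geq 6$, and take the $x_i,y_i$ algebraically independent. If such a
subbundle $G$ exists, then $\cM\neq\emptyset$. By
Proposition~\ref{classification} we have $g=9$, and the minimum of $w/\rk$
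is $4g/m$. Then $G$ attains this minimum, so it belongs to $\cM$ and is
matching. This contradicts Proposition~\ref{classification}.

Let now $g=5$, so that $m=2$. We take $y_i=-x_i$ for $i=1,2,3$, and the
points otherwise general. Suppose that $G\simeq\cO(-d)$ is as in
Proposition~\ref{specialization}. The maps $\delta_p$ are isomorphisms, so
$w(G)=d+5$. Thus $d\leq 5$, and $G$ is matching if $d=5$. The bundle $G$ is
generated by a polynomial $f=A(x)+zB(x)$ vanishing on $\Sigma$, with $A$
and $B$ of degree at most $d$.

Assume first that $x+z$ divides $f$. The quotient is a polynomial in $x$ of
degree at most $d-1$ which vanishes at $x_4,y_4,x_5,y_5$. So $d=5$. At both
$p_4$ and $p_4'$ we have $f_z=0$ and $f_x\neq 0$. Then $\delta_{p_4}(f)$
and $\delta_{p_4'}(f)$ are independent, and $G$ is not matching.

Otherwise $f(x,-x)=A-xB$ is a nonzero polynomial of degree at most $d+1$
with the six roots $\pm x_1,\pm x_2,\pm x_3$. So again $d=5$, and after
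rescaling
\[
f(x,-x)=F(x):=\prod_{i=1}^3(x^2-x_i^2),\qquad B=-x^5+\dotsb .
\]
For $i\leq 3$ the vectors $\delta_{p_i}(f)$ and $\delta_{p_i'}(f)$ are
proportional, because $G$ is matching. In both of them, the second
coordinate minus the first is $F'(x_i)\neq 0$. So they are equal. Adding
the coordinates, we see that
\[
D(x):=(f_x+f_z)(x,-x)=A'-xB'+B=4x^5+\dotsb
\]
satisfies $D(x_i)=D(-x_i)$ for $i=1,2,3$. Then $D(x)-D(-x)$ is a polynomial
of degree $5$ with six roots, which is absurd.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\end{document}
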